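# Orbifold quantum cohomology of finite quotients of toric stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the quotient of a projective toric Deligne–Mumford stack by a finite group. The group may be non-abelian, and $X$ need not be Fano. We obtain two results.

- A mirror theorem: the Frobenius manifold of the big orbifold quantum cohomology of $X$ is that of an explicit Laurent polynomial with a finite symmetry group.
- A reconstruction theorem: this Frobenius manifold is generically semisimple, and the mirror determines the Gromov–Witten invariants of $X$ recursively.

## 1. Introduction

Dubrovin's Frobenius manifolds [Du] arise both from quantum cohomology (the A side) and from unfoldings of functions (the B side). Barannikov [Ba] identified the two for $\mathbb P^n$. Using the construction of Douai and Sabbah [DS] and the computations of [CCLT], Mann [Ma] did the same for $\mathbb P(w_0,\dots,w_n)$, whose mirror is $u_0+\dots+u_n$ on $\{\prod u_i^{w_i}=1\}$. He also reconstructed the potential from the three-point invariants. The correspondence is now known for all toric stacks [Ir, CCIT1, GW, CCIT2], and as an isomorphism of $D$-modules for flag varieties [Ch, HLYZZ]. All these spaces have abelian isotropy groups.

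Our aim is to allow arbitrary finite quotients. Let $\Gamma$ be a complex linear algebraic group whose identity component $K$ is a torus, and put $G=\Gamma/K$. Let $V$ be a representation and $\theta$ a character of $\Gamma$. We assume:

**(H)** The weights of $K$ on $V$ lie in an open half-space. The cone they span contains $\theta$, but no cone spanned by fewer than $\dim K$ of them does.

Then $X=[V^{ss}/\Gamma]$ is a smooth Deligne–Mumford stack with projective coarse space. It is the quotient by $G$ of the toric stack $[V^{ss}/K]$.

The case $\Gamma=\mathbb C^*$ gives $\mathbb P(w)$, and abelian $\Gamma$ gives the projective toric stacks. The class also contains $[Y/G]$ for every action of a finite group on a smooth projective toric variety $Y$. Indeed, an extension $\Gamma$ of $G$ by $\operatorname{Hom}(\operatorname{Pic}Y,\mathbb C^*)$ acts on the Cox ring [Cox]. Being reductive, it acts linearly on suitable generators.

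On the B side, $G$ acts on the usual mirror $f:U\to\mathbb A^1$ of $[V^{ss}/K]$. The eigenvalues of $\Gamma$ on $V$ define a rank one connection $\mathcal L_g$ on each fixed locus $U^g$. We call $(U,f,G,\mathcal L)$ the *Landau–Ginzburg orbifold* of $X$. It is defined over the field $\Lambda$ of Puiseux series in a Novikov parameter $t$. Let $C$ be the set of critical points of $f$ whose coordinates tend to $0$ with $t$. Each $\sigma\in C$ carries an explicit twisted group algebra $R_\sigma$ of its stabilizer $G_\sigma$.

**Theorem 1.1 (Quantum correspondence).**

1. *The presentation $(V,\Gamma,\theta)$ can be enlarged, without changing $X$, so that all critical points of $f$ are non-degenerate.*
2. *Suppose that the points of $C$ are non-degenerate. There is a class $\tau\in H^*_{\rm orb}(X,\Lambda)$ of positive valuation such that the formal germ at $\tau$ of the big quantum cohomology of $X$ is isomorphic to the Frobenius manifold associated to $(U,f,G,\mathcal L)$ in Section 5. In particular*
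$$\big(H^*_{\rm orb}(X,\Lambda),\star_\tau\big)\simeq\bigoplus_{\sigma\in C/G}Z(R_\sigma),$$
*and the Euler field acts on the centre $Z(R_\sigma)$ by the critical value $f(\sigma)$.*

**Corollary 1.2 (Reconstruction).** *The big quantum cohomology of $X$ is generically semisimple. The mirror determines the Gromov–Witten invariants of $X$ recursively, in all genera.*

**Corollary 1.3.** *If $[V^{ss}/K]$ is a product of weighted projective spaces of positive dimension, in its standard presentation, then $\tau=0$ and one may put $t=1$. The isomorphism is then one of analytic germs over $\mathbb C$, and the three-point invariants determine the potential.*

Mann's two theorems are the case $\Gamma=\mathbb C^*$ of Corollary 1.3. For abelian $\Gamma$, Theorem 1.1 is a form of the known toric theorem. We do not treat the equivariant and non-compact settings of [CCIT2].

Less was known for non-abelian $\Gamma$. Rossi [Ro] treated the quotients of $\mathbb P^1$, with a different mirror. Silversmith [Si] proved a conditional mirror formula for symmetric products of $\mathbb P^n$, to first order in the twisted directions. Zhou's wall-crossing [Zh] applies to every $X$ above. However, the usual $I$-function is built from curves with a single stacky point, so it sees only the twisted sectors coming from $K$.

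We reach the other sectors by allowing base points of quasimaps at orbifold markings. The three-point correlators become integrals over toric fibrations on Prym varieties, and the Prym integral produces the Hessians of $f$ on the fixed loci. Several ingredients come from elsewhere:

- Weighted markings appear in [BC, CK], and the exchange of two kinds of insertion follows [Ok].
- The refinement by $G$-covers is that of [JKK]. Twisted group algebras occur in Turaev's classification [Tu].
- Integration over Jacobians goes back to [BDW], and the summation of residues to [MP, SV]; see also [On].
- Enlarged presentations are used in [CCIT1, SW].

Section 2 reduces the theorem to a comparison of initial conditions. Sections 3 and 4 treat the A side, and Section 5 the B side. Section 6 compares them, using a residue formula proved in the appendix.

## 2. Recalls on Frobenius manifolds

The *initial conditions* of a germ of Frobenius manifold are its algebra, its pairing, its Euler vector $E$ and its grading operator $\mu$, all taken at the origin. We need the following known fact [Du, Te], in which $E\star$ may have multiple eigenvalues.

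**Lemma 2.1.** *Over an algebraically closed field of characteristic zero, a formal germ with semisimple algebra at the origin is determined recursively by its initial conditions.*

*Proof.* Let $\mathbf u$ be the diagonal matrix of canonical coordinates, and let $\Psi$ have the normalized idempotents $\psi_i$ as columns. Put $\mathsf V=\Psi^{-1}\mu\Psi$. By [Gi1] there are matrices $R_0=1,R_1,\dots$ with
$$(d+\Psi^{-1}d\Psi)R_k=[d\mathbf u,R_{k+1}],\qquad [R_{k+1},\mathbf u]=(\mathsf V+k)R_k .$$
At the origin, split matrices into blocks according to the eigenvalues of $\mathbf u$. The second equation for $k=0$ shows that $\mathsf V$ has zero diagonal blocks. That equation therefore gives the off-diagonal blocks of $R_{k+1}$ from $R_k$, and then, at the next index, its diagonal blocks. The first equation now gives all Taylor coefficients of $\Psi$ and of the $R_k$. Flat coordinates follow from $\partial/\partial \mathbf u_i=(1,\psi_i)\psi_i$. ∎

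### 2.1. The A side

Let $\mathbb L$ be the cocharacter lattice of $K$ and $\mathfrak k=\mathbb L\otimes\mathbb C$. Let $V_\chi$ be the weight spaces, of dimension $n_\chi$, and put $c_1=\sum n_\chi\chi$. Fix $s\in(\mathfrak k^*)^G$ and set
$$\Lambda=\bigcup_M\mathbb C(\!(t^{1/M})\!),\qquad q^d=\exp(s(d))\,t^{\theta(d)}\quad(d\in\mathfrak k_{\mathbb Q}).$$
A curve in $X$ has a degree $d\in\mathfrak k^G_{\mathbb Q}$, and we count it with weight $q^d$.

Expanding the genus zero potential at a class $\tau=\sum\tau^\alpha\phi_\alpha$ of positive valuation gives a formal germ over $\Lambda$. If $\deg$ is half the Chen–Ruan degree, then
$$\mu=\deg-\tfrac12\dim X,\qquad E=c_1+\sum(1-\deg\phi_\alpha)\tau^\alpha\phi_\alpha .$$

### 2.2. The B side

Let $\mathcal I=\{(\chi,j):1\le j\le n_\chi\}$, with $G$ acting on the first entry, and let $\chi_i$ be the weight of $i\in\mathcal I$. Put
$$U=\Big\{u\in(\Lambda^*)^{\mathcal I}:\prod u_i^{\chi_i(d)}=q^d\text{ for }d\in\mathbb L\Big\},\qquad f=\sum u_i .$$
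The critical points are the points of $U$ of the form $u_i=\chi_i(\sigma)$, with $\sigma\in\mathfrak k\otimes\Lambda$. We denote them by $\sigma$, so that $f(\sigma)=c_1(\sigma)$. The set $C$ consists of those for which every $\chi(\sigma)$ has positive valuation.

The Hessian of $f$ is the restriction of $\sum u_i\xi_i^2$ to $\{\sum\xi_i\chi_i=0\}$. On the orthogonal complement this form is
$$B_\sigma=\sum_\chi n_\chi\frac{\chi\otimes\chi}{\chi(\sigma)} .$$
So $\sigma$ is non-degenerate exactly when $B_\sigma$ is. We fix a $G$-invariant Euclidean metric on $\mathfrak k_{\mathbb R}$ and also view $B_\sigma$ as a self-adjoint operator.

## 3. Orbifold cohomology

Write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$, for $x$ in $\mathbb C$ or in $\mathfrak k$.

### 3.1. Twisted sectors

For $g\in G$, let $\mathcal I_g$ be the set of orbits of $g$ in $\mathcal I$. An orbit $i$ has a length $m_i$ and a weight $\chi_i\in(\mathfrak k^g)^*$.

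The letter $\gamma$ will denote an element of finite order of $\Gamma$, up to conjugation by $K$. Suppose that $\gamma$ lies over $g$, and that $\chi$ has an orbit of length $m$. We write the eigenvalues of $\gamma^m$ on $V_\chi$ as $\mathbf e(e_i(\gamma))$, where $0\le e_i(\gamma)<1$ and $i$ runs over the $n_\chi$ elements of $\mathcal I_g$ above this orbit. Changing $\gamma$ over $g$ multiplies these eigenvalues by a common scalar, so one labelling serves for all $\gamma$. The eigenvalues of $\gamma$ on $V$ are
$$\mathbf e\big((e_i(\gamma)+l)/m_i\big),\qquad i\in\mathcal I_g,\ 0\le l<m_i. \tag{3.1}$$

Put
$$A_g=\bigoplus_{\gamma\mapsto g}H^*\big([(V^{ss})^\gamma/K^g]\big),\qquad \widetilde A_g=\bigoplus_{\gamma\mapsto g}\mathbb C[\mathfrak k^g]\,1_\gamma .$$
Each non-empty sector is a toric stack, so the restriction $\widetilde A_g\to A_g$ is surjective. Its kernel is generated by the elements
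$$\prod_{i\in \mathcal J}\chi_i\cdot1_\gamma,\qquad \mathcal J\subset\{i:e_i(\gamma)=0\},\quad \theta\notin\operatorname{cone}\{\chi_i: e_i(\gamma)=0,\ i\notin \mathcal J\}. \tag{3.2}$$
Integration gives a perfect pairing $\eta:A_g\times A_{g^{-1}}\to\mathbb C$. We have $H^*_{\rm orb}(X)=(\bigoplus_gA_g)^G$, with Poincaré pairing $\eta/|G|$.

### 3.2. Integration

Let $H\subset G$ be a subgroup, and let $\mathbb L_H$ be the orthogonal projection of $\mathbb L$ to $\mathfrak k^H$. Its dual is the lattice of $H$-invariant characters of $K$. Put
$$\operatorname{vol}K^H=|\pi_0K^H|\operatorname{covol}(\mathbb L\cap\mathfrak k^H),\qquad v_H=\operatorname{vol}K^H\cdot\operatorname{covol}\mathbb L_H,\qquad v_g=v_{\langle g\rangle}.$$

For an $H$-orbit $O$ of weights, let $V_O=\bigoplus_{\chi\in O}V_\chi$ and $N_O=\dim V_O$. Let $\chi_O$ be the common restriction of its elements to $\mathfrak k^H$. By averaging, $\theta$ lies in the cone of a union of orbits if and only if $\theta|_{\mathfrak k^H}$ lies in the cone of the corresponding $\chi_O$. Hence the $\chi_O$ satisfy (H) on $\mathfrak k^H$.

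Put $y_O=\chi_O+\lambda_O$, with generic $\lambda_O\in\mathbb C$. For a polynomial $\Phi$ in $\sigma\in\mathfrak k^H$ and the $y_O^{\pm1}$, set
$$\operatorname{JK}_\lambda(\Phi)=\sum_{\mathcal B}\operatorname*{Res}_{y_O=0,\ O\in\mathcal B}\Phi\,d\sigma .$$
Here $\mathcal B$ runs over the bases formed of $\chi_O$'s whose cone contains $\theta$, and $d\sigma$ is the Euclidean volume form oriented by $\mathcal B$.

By localization, $\operatorname{JK}_\lambda(\varphi/\prod y_O^{r_O})/\operatorname{vol}K^H$ is the equivariant integral of $\varphi\in\mathbb C[\mathfrak k^H]$ over the compact toric stack $(\bigoplus\chi_O^{\oplus r_O})/\!\!/K^H$. Thus $\operatorname{JK}_\lambda(\Phi)$ is polynomial in $\lambda$. Its value at $\lambda=0$ is the Jeffrey–Kirwan residue $\operatorname{JK}(\Phi)$.

## 4. Orbifold quantum cohomology

### 4.1. Quasimaps with light markings

A *quasimap* consists of a marked twisted curve $\mathcal C$ of genus zero, a $\Gamma$-bundle $P$ with $\mathcal C\to B\Gamma$ representable, and a section of $V_P=P\times_\Gamma V$. The section lies in $V^{ss}$ outside finitely many *base points*. As in [AGV, CCK], markings are gerbes without sections. Monodromy is normalized so that sections of an eigenline with eigenvalue $\mathbf e(\alpha)$, $0\le\alpha<1$, vanish to an order in $\alpha+\mathbb N$.

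We take at least three markings, each declared *heavy* or *light*. Base points must avoid the nodes and the heavy markings, but may lie at light markings. The quasimap is *stable* if every component with fewer than three special points has positive $\theta$-degree and exactly two special points, neither of them light. Without light markings this is the $(0+)$-stability of [CCK].

**Lemma 4.1.** *Fix the degree and the monodromies at the light markings. Stable quasimaps form a proper Deligne–Mumford stack. It has a perfect obstruction theory, given by $R\pi_*V_P$, relative to the smooth stack of pairs $(\mathcal C,P)$.*

*Proof.* The arguments of [CCK, §2.4] for algebraicity, automorphisms, boundedness and the obstruction theory are unaffected by base points at light markings. It remains to check the valuative criterion. After normalizing, with the nodes as heavy markings, we may assume that the generic curve is smooth.

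*Existence.* Near each light marking, replace the generic quasimap by the representable extension of the map to $X$ [CCK, Lemma 2.5], and declare the marking heavy. Take the stable limit [CCK, Theorem 2.7]. In its central fibre, contract each maximal chain of two-pointed components ending at a formerly light marking. Restore the original root structure along that marking.

The original quasimap is now defined outside finitely many smooth points of the family. On a regular surface, bundles under a reductive group and their sections extend uniquely across a point [CKM, §4.3]. Applying this on root charts gives a stable limit.

*Uniqueness.* Give heavy markings the weight $a_j=1$ and light ones the weight $a_j=3/4$. Stability says that $\omega(\sum a_jx_j)\otimes\theta_P^{\,\varepsilon}$ is ample on the coarse curve for small $\varepsilon>0$. On a common resolution of two limits, form this $\mathbb Q$-line bundle with the vertical base locus removed from $\theta_P$.

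Base points are smooth points of weight less than $1$, so all exceptional curves over them have positive discrepancy. For small $\varepsilon$, our bundle is therefore the pull-back of the ample bundle of either limit, plus an effective exceptional divisor. Both coarse curves are thus the Proj of its section ring. Away from the base points, the twisted structures and the maps agree because $X$ is separated. At the base points they agree by unique extension. ∎

Let $g_1\cdots g_n=1$. A smooth marked curve with standard loops has a $G$-cover with these monodromies. This is a point of the smooth stack $\mathcal K_{0,n}(BG)$, to which the space of quasimaps maps by stabilizing $P/K$. Pull the virtual class back to the fibre over this point.

On this fibre a heavy marking takes insertions from $A_{g_j}$, and a light one from $\widetilde A_{g_j}$. The insertion $\varphi1_\gamma$ prescribes the monodromy $\gamma$ and inserts the characteristic class $\varphi$ of the bundle at the marking. Summing over degrees with weight $q^d$ defines correlators $\langle a_1,\dots,a_n\rangle$. The three-point correlators of $X$ itself are obtained by summing over all triples $(g_1,g_2,g_3)$ and dividing by $|G|$.

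**Lemma 4.2.** *For light or heavy insertions $a_j$, and heavy bases $\phi_\alpha,\phi^\alpha$ dual under $\eta$,*
$$\langle a_1,a_2,a_3,a_4\rangle=\sum\langle a_1,a_2,\phi_\alpha\rangle\langle\phi^\alpha,a_3,a_4\rangle=\sum\langle a_2,a_3,\phi_\alpha\rangle\langle\phi^\alpha,a_4,a_1\rangle .$$

*Proof.* The correlator is constant as the point moves in $\mathcal K_{0,4}(BG)$. Move it to the boundary by letting two consecutive markings collide. Nodes are never base points, and cutting at a node preserves stability. So the proof of the splitting axiom in [AGV, §§5–6] applies.

To check the constant, let the monodromy at the node have order $r$ in $G$ and $r'$ in $\Gamma$. The boundary point pulls back with multiplicity $r'/r$. Passing from the diagonal of the rigidified inertia stack to that of $\eta$ contributes $r/r'$. ∎

Hence $\eta(a\circ b,c)=\langle a,b,c\rangle$ defines an associative $G$-graded product on $\bigoplus A_g\otimes\Lambda$.

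Let $\tilde1\in\widetilde A_1$ be the light unit. Define $\kappa:\widetilde A_g\to A_g\otimes\Lambda$ by $\eta(\kappa a,b)=\langle\tilde1,a,b\rangle$. Adding an untwisted light marking at a fixed point of a smooth curve does not change the moduli space, so $\langle\tilde1,a,b,c\rangle=\langle a,b,c\rangle$. By Lemma 4.2, a light insertion $a$ may therefore be replaced by $\kappa a$. For light $a,b,c$ we get
$$\langle a,b,c\rangle=\eta(\kappa a\circ\kappa b,\kappa c),\qquad\langle\tilde1,a,b\rangle=\eta(\kappa a,\kappa b). \tag{4.1}$$

### 4.2. The $I$-function of a twisted sector

Define a $\mathbb C[z]$-linear map on $\widetilde A_g[z]$, with coefficients in $A_g[z^{\pm1}]$, by
$$I(\varphi1_\gamma)=\sum_{d\in\mathfrak k^g_{\mathbb Q}}q^d\,\varphi(\sigma+zd)\prod_{i\in\mathcal I_g}\frac{\prod_{b\le0}(\chi_i+bz)}{\prod_{b\le b_i}(\chi_i+bz)}\;1_{\gamma\mathbf e(-d)} . \tag{4.2}$$
Here $b_i=\chi_i(d)-e_i(\gamma)/m_i$, and $b$ runs over $b_i+\frac1{m_i}\mathbb Z$.

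By (3.2), a term vanishes unless $\theta$ lies in the cone of the $\chi_i$ with $m_ib_i\in\mathbb N$. So the sum converges $t$-adically, and $I(a)$ is the restriction of $a$ plus terms of positive valuation.

Let $\mathsf S$ be the operator on $H^*_{\rm orb}(X)$ defined by the two-point quasimap invariants of $X$:
$$\mathsf S(x)=x+\sum_{d,\alpha} q^d\Big\langle\frac{x}{-z-\psi},\phi_\alpha\Big\rangle_{0,2,d}\phi^\alpha .$$

**Proposition 4.3.** *For $G$-invariant $a$, each coefficient of $\mathsf S\,I(a)$ is polynomial in $z$, and $\mathsf S\,I(a)|_{z=0}=\kappa(a|_{z=0})$.*

*Proof.* In the moduli space defining $\kappa$, the three markings parametrize a main component. We put $a$ at $0$. The heavy marking is at $\infty$, or at the end of a chain attached there. The marking $\tilde1$ imposes no condition, so $\mathbb C^*$ acts by rotating the main component. We give the cotangent line at $\infty$ the weight $z$. By Lemma 4.1, the equivariant version of $\kappa(a)$ is polynomial in $z$ in each degree. We compute it by virtual localization.

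The main component has at most two stacky points. A bundle on it with monodromy $\gamma$ at $0$ is determined by its degree $d\in\mathfrak k^g_{\mathbb Q}$. It is rigid, has automorphism group $K^g$ over the $G$-cover, and has monodromy $(\gamma\mathbf e(-d))^{-1}$ at $\infty$. At a fixed quasimap the rotation acts trivially on the fibre at $\infty$. So $\varphi$ restricts to $\varphi(\sigma+zd)$.

The bundle $V_P$ is a sum of line bundles. For one with weight $\chi$ and eigenvalue $\mathbf e(\alpha)$, the weights of $H^0$ are $\chi+bz$ with $0\le b\le\chi(d)-\alpha$. Those of $H^1$ have $\chi(d)-\alpha<b<0$. In both cases $b\equiv\chi(d)-\alpha \pmod{\mathbb Z}$.

The sections with $b=0$ form the fixed locus. It embeds in the sector of $\gamma\mathbf e(-d)$, with class the product of the $\chi$ for which $\chi(d)-\alpha$ is a negative integer. By (3.1), its contribution is the term of degree $d$ in (4.2).

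A chain attached at a node of order $r$ contributes a two-point invariant, with normal weight $(-z-\psi)/r$. The factor $r$ converts gluing over the rigidified inertia stack into the Poincaré pairing. The total is $\mathsf S\,I(a)$. ∎

The map $\kappa$ on $\widetilde A_g$ depends only on the preimage of $\langle g\rangle$ in $\Gamma$. For that group all of $\widetilde A_g$ is invariant. Since $\mathsf S=1+O(1/z)$, we obtain, for every $g$ and every $t$-adic series $a$ in $\widetilde A_g[z]$,
$$I(a)=h+O(1/z)\quad\Longrightarrow\quad\kappa(a|_{z=0})=h. \tag{4.3}$$

### 4.3. Comparison with Gromov–Witten invariants

We use two published results.

- **Wall-crossing** [Zh, Corollary 1.11.3]. The genus zero descendant potentials of stable quasimaps and of stable maps satisfy $F^{0+}(\mathbf t)=F^{GW}(\mathbf t+\mathbf m)$, modulo terms of degree at most one in $\mathbf t$. Here $\mathbf m=\sum_{\theta(d)>0}q^d\mathbf m_d$ with $\mathbf m_d\in H^*_{\rm orb}(X)[z]$.
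- **The Dijkgraaf–Witten relation** [Gi2, Ts]. The second derivatives of $F^{GW}$ at $\mathbf t$ equal those at the primary class $\tau(\mathbf t)=\sum\partial_1\partial_{\phi_\alpha}F^{GW}(\mathbf t)\,\phi^\alpha$.

Put $\tau=\tau(\mathbf m)$.

**Proposition 4.4.** *The operators $a\circ$ on $H^*_{\rm orb}(X,\Lambda)$ are exactly the operators $x\star_\tau$. For invariant light $a$ we have $E\star_\tau\kappa(a)=\kappa(c_1a)$.*

*Proof.* Differentiating the Dijkgraaf–Witten relation at $\mathbf m$ in the direction $a$ gives $a\circ{}=(\partial_a\tau)\star_\tau$. The map $a\mapsto\partial_a\tau$ is the identity modulo terms of positive valuation, so it is bijective.

The two results also show that $\mathsf S$ is the usual fundamental solution of the quantum connection at $\tau$. Keep the $q^d$, $d\in\mathfrak k^G_{\mathbb Q}$, as formal variables, and put $\partial q^d=c_1(d)q^d$. The dimension constraint gives $c_1+\partial\tau=E$. The quantum differential equation and the divisor equation then give
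$$\mathsf S\,(c_1+z\partial)=(z\partial+E\star_\tau)\,\mathsf S .$$
By (4.2), $(c_1+z\partial)I(a)=I(c_1a)$. Apply $\mathsf S$, use Proposition 4.3 and put $z=0$. ∎

### 4.4. Computation of the three-point correlators

**Proposition 4.5.** *Let $g_1g_2g_3=1$ and $H=\langle g_1,g_2\rangle$. For light insertions $a_j=\varphi_j1_{\gamma_j}$,*
$$\langle a_1,a_2,a_3\rangle=\frac{w}{\operatorname{vol}K^H}\sum_dq^d\operatorname{JK}\Big(\varphi_1\varphi_2\varphi_3\,\Pi\prod_O\chi_O^{-r_O(d)}\Big),$$
*with the following notation.*

1. *The degree $d$ runs over the coset of $\mathbb L_H$ in $\mathfrak k^H_{\mathbb Q}$ defined by $\mathbf e(\nu(d))=\nu(\gamma_1\gamma_2\gamma_3)$ for all $H$-invariant characters $\nu$ of $K$.*
2. *The exponents are $r_O(d)=N_O(1+\chi_O(d))-\sum_j\operatorname{age}(\gamma_j,V_O)$.*
3. *The function $\Pi$ is a polynomial in the $1/\chi_O$. If $\beta$ is an invertible polynomial in $B_\sigma$ with $\beta^2=B_\sigma$, then*
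$$\Pi(\sigma)=\det(B_\sigma|\mathfrak k^H)\,\frac{\det\beta}{\prod_j\det(\beta|\mathfrak k^{g_j})}.$$
4. *The constant $w>0$ depends only on $(g_1,g_2,g_3)$. It is the same for $(g_3^{-1},g_2^{-1},g_1^{-1})$, and it equals $1$ if some $g_j=1$.*

*Proof.* With three light markings, a stable curve is smooth. The moduli space thus parametrizes lifts $P$ of a fixed $G$-cover, together with generically semistable sections. Let $\Sigma$ be the connected $H$-cover.

*The bundles.* Two lifts differ by a torsor under the form of $K$ twisted by $\Sigma$. Torsors under a torus over $\mathbb C(x)$ are trivial. So any lift is obtained from any other by modifications at finitely many points.

There is a flat lift, with monodromies satisfying $\gamma_1^0\gamma_2^0\gamma_3^0=1$, because some finite subgroup of $\Gamma$ meets every component [BS, Lemme 5.11]. A modification at an ordinary point adds an arbitrary element of $\mathbb L_H$ to the degree. A modification at the $j$-th marking is given by some $d_j\in\mathfrak k^{g_j}_{\mathbb Q}$. It multiplies the monodromy by $\mathbf e(d_j)$ and adds the projection of $d_j$ to the degree. This proves (1).

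Let $J$ be the group of isomorphism classes of twisted $K$-torsors with degree zero and trivial local monodromy. It has finitely many components. Its identity component is an abelian variety with real tangent space $H^1(\Sigma,\mathfrak k_{\mathbb R})^H$. The lifts with given $\gamma_j$ and $d$ form a $K^H$-gerbe over a copy of $J$. If some $g_j=1$, these torsors live on a curve with at most two stacky points and are determined by their degree. Then $J$ is a point.

*The sections.* On $\Sigma$ the universal bundle reduces to $K$. Its first Chern class has Künneth components $\sigma$, a mixed class $\xi$, and the degree. Here $\sigma$ is the tautological $\mathfrak k^H$-valued class of the gerbe, and the insertions are $\varphi_j(\sigma)$. Grothendieck–Riemann–Roch for twisted curves [Ts] gives
$$\operatorname{ch}R\pi_*(V_O)_P=\exp(\chi_O)\,\big(r_O(d)-\Theta_O\big),\qquad\Theta_O=-\frac1{2|H|}\sum_{\chi\in O}n_\chi\int_\Sigma\chi(\xi)^2 .$$
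The Euler class of this complex is therefore $\chi_O^{r_O(d)}\exp(-\Theta_O/\chi_O)$.

Represent the complex by vector bundles $\mathcal E^0_O\to\mathcal E^1_O$. Since $\Sigma$ is connected, a non-zero section of $(V_O)_P$ has generically non-zero components in every $V_\chi$ with $\chi\in O$. By Section 3.2, generic semistability is thus $K^H$-semistability in $\bigoplus\mathcal E^0_O$.

So the moduli space is the zero locus of a section of $\bigoplus\mathcal E^1_O$ on a bundle of toric stacks over $J$. Its virtual class is the Euler class. Integrating along the fibres gives the stated formula, with
$$w\,\Pi=\int_J\exp\Big(\sum_O\Theta_O/\chi_O\Big).$$

*The integral over $J$.* The exponent is $-\frac1{2|H|}\int_\Sigma B_\sigma(\xi,\xi)$. Replacing $B_\sigma$ by the metric gives an invariant Kähler form $\omega$ on $J$, by positivity of the theta class. Put $w=\int_J\exp\omega$. Complex conjugation of the cover replaces the triple by $(g_3^{-1},g_2^{-1},g_1^{-1})$ and preserves this volume. This proves (4).

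The exponent is the two-form $\omega(B_\sigma x,y)=\omega(\beta x,\beta y)$. Hence $\Pi=\det(\beta\,|\,H^1(\Sigma,\mathfrak k)^H)$. Cut the sphere into two triangles with vertices at the markings. The groups $H^*(\Sigma,\mathfrak k)^H$ are then computed by a complex
$$\textstyle\bigoplus_j\mathfrak k^{g_j}\to\mathfrak k^{\oplus3}\to\mathfrak k^{\oplus2}.$$
Its $H^0$ and $H^2$ are both $\mathfrak k^H$. Taking alternating determinants of $\beta$ proves (3). ∎

## 5. Frobenius structure associated to the Landau–Ginzburg orbifold

### 5.1. The Brieskorn lattices

The fixed locus $U^g$ has coordinates $u_i$, $i\in\mathcal I_g$, and $f=\sum m_iu_i$ on it. Consider symbols $u^e[\gamma]$, where $\gamma$ lies over $g$ and $e\in e(\gamma)+\mathbb Z^{\mathcal I_g}$. We impose the relations
$$u^{e+(m_i\chi_i(d))_i}\,[\gamma\mathbf e(d)]=q^d\,u^e[\gamma]\qquad(d\in\mathfrak k^g_{\mathbb Q}). \tag{5.1}$$
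These symbols span a rank one $\mathcal O(U^g)$-module $\mathcal L_g$, with flat connection $\nabla u^e=u^e\sum e_i\,d\log u_i$.

The *Brieskorn lattice* of the sector $g$ is the cokernel of $z\nabla+df\wedge$ in top degree. After dividing by an invariant volume form, it is the quotient of $\mathcal L_g[z]$ by the elements
$$\sum_i\xi_i(ze_i+m_iu_i)\,u^e[\gamma],\qquad\text{where }\sum_i\xi_im_i\chi_i=0. \tag{5.2}$$

Before imposing (5.1), consider the commuting operators $x_i:u^e\mapsto(u_i+ze_i/m_i)u^e$. They make the $\mathbb C[z]$-span of the symbols with $e\ge0$ a free $\mathbb C[z][x_i]$-module on the $u^{e(\gamma)}[\gamma]$. Sending $x_i$ to $\chi_i$ identifies its quotient by (5.2) with $\widetilde A_g[z]$.

Under this identification, $I(u^e[\gamma])$ is given by (4.2) with $\varphi=1$ and with $e$ in place of $e(\gamma)$. It therefore respects (5.1). This is the twisted analogue of the large radius period map of [Ir, CCIT2].

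### 5.2. The Jacobian algebra

Assume that the points of $C$ are non-degenerate. Define rational powers in $\Lambda^*$ using the principal logarithm of the leading coefficient. For $\sigma\in C$, the equations of $U$ show that
$$q^{-d}\prod_\chi\chi(\sigma)^{n_\chi\chi(d)}=\mathbf e(\nu_\sigma(d))\qquad(d\in\mathfrak k_{\mathbb Q}) \tag{5.3}$$
for a $G_\sigma$-invariant character $\nu_\sigma$ of $K$. Let $\Gamma_\sigma$ be the preimage of $G_\sigma$ in $\Gamma$, and put
$$R_\sigma=\Lambda[\Gamma_\sigma]\big/\big([k]-\nu_\sigma(k)^{-1}:k\in K\big).$$
This algebra is graded by $G_\sigma$, with one-dimensional pieces $R_{\sigma,g}$. Let $\operatorname{tr}$ be the projection to $R_{\sigma,1}=\Lambda$. The *orbifold Jacobian algebra* and its pairing are
$$\Omega=\Big(\bigoplus_{\sigma\in C}R_\sigma\Big)^G=\bigoplus_{\sigma\in C/G}Z(R_\sigma),\qquad(x,y)=\frac1{|G|}\sum_{\sigma\in C}\operatorname{tr}(x_\sigma y_\sigma).$$
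By Maschke's theorem, $\Omega$ is semisimple.

Let $B_\sigma^{1/2}$ be the polynomial in $B_\sigma$ given by the chosen square roots of its eigenvalues. For $g\in G_\sigma$ put
$$\varpi_g=\prod_{i\in\mathcal I_g}\chi_i(\sigma)^{1/2},\qquad\delta_g(\sigma)=v_g^{1/2}\,\varpi_g\det(B_\sigma^{1/2}|\mathfrak k^g).$$
Up to a positive constant, $\delta_g^2$ is the Hessian of $f|_{U^g}$ in logarithmic coordinates. Define
$$\rho:\widetilde A_g\otimes\Lambda\to\bigoplus_{\sigma\in C^g}R_{\sigma,g},\qquad\rho(\varphi1_\gamma)_\sigma=\frac{\varphi(\sigma)\prod_i\chi_i(\sigma)^{e_i(\gamma)}}{\delta_g(\sigma)}\,[\gamma],$$
and extend it by $z\mapsto0$. This is the leading term of the stationary phase expansion. The map $\rho$ is surjective and $G$-equivariant. It respects (5.1) because of (5.3).

### 5.3. Good sections and initial conditions

A *section* is a series $\sum_{k\ge0}t^{k/M}a_k$, with $a_k\in\widetilde A_g[z]$, that involves finitely many $\gamma$. Both $I$ and $\rho$ converge on sections.

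**Proposition 5.1.** *For $h\in A_g$ there is a section $\omega_h$ with $I(\omega_h)=h+O(1/z)$. It is unique up to a $t$-adically convergent sum of relations (5.1).*

*Proof.* Only finitely many $\gamma$ have a fixed point in $V^{ss}$. Since $\theta(\gamma\mathbf e(d))=\theta(\gamma)\mathbf e(\theta(d))$, all exponents of $t$ below have bounded denominators.

For existence, start from a lift of $h$ and cancel the unwanted non-negative powers of $z$ order by order in $t$.

For uniqueness, suppose that $I(\omega)=0$. By (3.2), the lowest coefficient of $\omega$ is a combination of symbols $u^e[\gamma]$ with $e\geq0$ and $\theta\notin\operatorname{cone}\{\chi_i:e_i=0\}$. Choose $d$ maximizing $\theta$ on the polyhedron $\{m_i\chi_i(d)\le e_i\}$. By linear programming duality, $\theta(d)>0$ and $\gamma\mathbf e(-d)$ has a fixed point in $V^{ss}$. So (5.1) rewrites the symbol as $q^d$ times another symbol with non-negative exponents. Iterate. ∎

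We call the $\omega_h$ *good sections*. Put
$$\Xi(h)=\rho(\omega_h),\qquad\zeta=\Xi(1).$$
The element $\zeta$ plays the role of the primitive form.

**Definition 5.2.** The *Frobenius manifold associated to* $(U,f,G,\mathcal L)$ is the formal germ with the following initial conditions:

- the space $\Omega$, with its pairing;
- the product $(x,y)\mapsto xy/\zeta$;
- the Euler vector $f\zeta$;
- the grading in which $\Xi(h)$ has the degree of $h$.

This is the way the mirror of $\mathbb P(w)$ is described in [DS, Ma]. The germ is unique by Lemma 2.1. Theorem 6.1 shows that these conditions make sense and that the germ exists.

### 5.4. Proof of Theorem 1.1(1)

Let $\mathcal S$ be the $G$-set of vectors $a=(a_\chi)$ of non-negative integers with $\sum a_\chi\le3|G|$. Put
$$V'=V\oplus\mathbb C^{\mathcal S},\qquad\Gamma'=(\mathbb C^*)^{\mathcal S}\rtimes\Gamma .$$
The factor indexed by $a$ acts with weight $1$ on the $a$-th new coordinate and with weight $-a_\chi$ on $V_\chi$. Let $\theta'$ be $\theta$ times the product of the new factors.

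Then (H) holds and $V'^{ss}=V^{ss}\times(\mathbb C^*)^{\mathcal S}$, so the quotient is still $X$. Extend $s$ to an invariant form for $\Gamma'$. This does not change the weights $q^d$ of curves in $X$. After eliminating the new coordinates, the mirror is $f+F$ on $U$, where
$$F=t\sum_ac_a\prod_\chi \mathsf m_\chi^{a_\chi},\qquad \mathsf m_\chi=\prod_ju_{(\chi,j)} .$$
The $c_a\in\mathbb C^*$ are arbitrary $G$-invariant constants, given by the extension of $s$. These $F$ are Zariski dense in the $\Lambda$-vector space $\mathcal P$ of invariant polynomials in the $\mathsf m_\chi$ of degree at most $3|G|$. It suffices to show that $f+F$ is Morse for generic $F\in\mathcal P$.

Let $Z\subset U\times\mathcal P$ be the set of pairs $(u,F)$ with $u$ critical for $f+F$. Its fibres $Z_u$ are affine spaces. We claim that each non-empty $Z_u$ contains a non-degenerate pair.

By interpolation on the orbit of $\mathsf m(u)$ and averaging, some $F_0\in\mathcal P$ has zero differential at $u$ and Hessian $\sum(d\log \mathsf m_\chi)^2$. This form is rational and positive semidefinite. Its kernel is $\{\xi:\sum_j\xi_{(\chi,j)}=0\text{ for all }\chi\}$.

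At a critical point of $f+F$, the coordinate $u_{(\chi,j)}$ does not depend on $j$. On this kernel the Hessian of $f+F$ is therefore $\sum_\chi u_{(\chi,1)}\sum_j\xi_{(\chi,j)}^2$, which is non-degenerate. So $F+\lambda F_0$ proves the claim for general $\lambda$.

Suppose that a component $Z'$ of the degenerate locus dominates $\mathcal P$. Over a dense open part of the image of $Z'$ in $U$, the set $Z$ is an affine bundle. By the claim, this bundle has dimension greater than $\dim Z'\ge\dim\mathcal P$. But it contains non-degenerate pairs, at which $Z\to\mathcal P$ is étale. This is a contradiction. ∎

## 6. Correspondences

### 6.1. Proof of the quantum correspondence

**Theorem 6.1.** *Suppose that the points of $C$ are non-degenerate. Then $\Xi$ is an isometry from $H^*_{\rm orb}(X,\Lambda)$ onto $\Omega$, the element $\zeta$ is invertible, and*
$$\Xi(x\star_\tau y)=\Xi(x)\Xi(y)/\zeta,\qquad\Xi(E)=f\zeta .$$

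By Lemma 2.1, this proves Theorem 1.1(2).

*Proof.* **Step 1: a sum over critical points.** Fix $d_0$ in the coset of Proposition 4.5. The form $B_\sigma$ is non-degenerate on $\mathfrak k^H$ for $\sigma\in C^H$, since it is $H$-invariant and non-degenerate on $\mathfrak k$. Lemma 7.1 gives
$$\langle a_1,a_2,a_3\rangle=\frac w{v_H}\sum_{\sigma\in C^H}(\varphi_1\varphi_2\varphi_3)(\sigma)\;q^{d_0}\prod_O\chi_O(\sigma)^{-r_O(d_0)}\,\frac{\det B_\sigma^{1/2}}{\prod_j\det(B_\sigma^{1/2}|\mathfrak k^{g_j})}.$$
We evaluate the three parts of $r_O(d_0)$. By (5.3) and Proposition 4.5(1),
$$q^{d_0}\prod_O\chi_O(\sigma)^{-N_O\chi_O(d_0)}=\nu_\sigma(\gamma_1\gamma_2\gamma_3)^{-1}=\operatorname{tr}\big([\gamma_1][\gamma_2][\gamma_3]\big).$$
By (3.1),
$$\prod_O\chi_O(\sigma)^{\operatorname{age}(\gamma_j,V_O)}=\frac{\varpi_1}{\varpi_{g_j}}\prod_i\chi_i(\sigma)^{e_i(\gamma_j)}.$$
Finally $\prod_O\chi_O(\sigma)^{-N_O}=\varpi_1^{-2}$. Together these give
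$$\langle a_1,a_2,a_3\rangle=c(g_1,g_2,g_3)\sum_{\sigma\in C^H}\delta_1(\sigma)\operatorname{tr}\big(\rho(a_1)\rho(a_2)\rho(a_3)\big)_\sigma, \tag{6.1}$$
where $c=w\,v_H^{-1}(v_{g_1}v_{g_2}v_{g_3}/v_1)^{1/2}$. By Proposition 4.5(4), $c$ is positive, it equals $1$ if some $g_j=1$, and
$$c(g_1,g_2,g_3)=c(g_3^{-1},g_2^{-1},g_1^{-1}). \tag{6.2}$$

**Step 2: the pairing.** Since $\rho(\tilde1)=1/\delta_1$, formulas (4.1) and (6.1) give
$$\eta(\kappa a,\kappa b)=\sum_\sigma\operatorname{tr}\big(\rho(a)\rho(b)\big)_\sigma .$$
Both pairings are perfect. The map $\rho$ is surjective, and so is $\kappa$, because $\kappa(\omega_h|_{z=0})=h$ by (4.3). Hence $\kappa$ and $\rho$ have the same kernel. It follows that $\Xi$ is an isomorphism
$$A_g\otimes\Lambda\ \longrightarrow\ \bigoplus_{\sigma\in C^g}R_{\sigma,g},$$
with $\Xi\kappa=\rho$. It is $G$-equivariant and preserves the pairings.

**Step 3: the constants.** By (4.1) and (6.1), for $x\in A_g$ and $y\in A_h$,
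$$\Xi(x\circ y)=c\big(g,h,(gh)^{-1}\big)\,\delta_1\,\Xi(x)\,\Xi(y).$$
Lemma 7.1 shows that $C^G$ is non-empty. At a point of $C^G$, the associativity of $\circ$ says that $c$ is a $2$-cocycle on $G$ with values in $\mathbb R_{>0}$.

As $G$ is finite, $c(g,h,(gh)^{-1})=b(g)b(h)/b(gh)$ for some positive function $b$. Since $c=1$ when an argument is trivial, $b(1)=1$ and $b(g^{-1})=b(g)^{-1}$. Thus $c=b(g_1)b(g_2)b(g_3)$, and (6.2) reads $c=1/c$. So $c=1$.

**Step 4: the product and the Euler field.** On $G$-invariants, $\Xi$ now carries the operators $a\circ$ to the multiplications by the elements of $\Omega$. By Proposition 4.4, each $x\star_\tau$ therefore becomes multiplication by some $\ell(x)\in\Omega$. Applying it to $1$ gives $\Xi(x)=\ell(x)\zeta$. Since $\Xi$ is onto, $\zeta$ is invertible and $\ell(x)=\Xi(x)/\zeta$.

Finally $\rho(c_1a)=f\rho(a)$, so Proposition 4.4 gives $\ell(E)=f$. ∎

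### 6.2. Proof of Corollary 1.2

Choose a presentation as in Theorem 1.1(1). The algebra at $\tau$ is semisimple, and Lemma 2.1 computes the potential near $\tau$ from the mirror. The class $\tau$ itself is read off from
$$I(\omega_1)=\mathsf S^{-1}1=1+\tau/z+O(z^{-2}).$$
It has positive valuation, so the potential can be re-expanded at $0$.

The parameter $s$ is arbitrary and $(\mathfrak k^*)^G\to H^2(X)$ is onto. Varying $s$ therefore separates the curve classes. In higher genus we apply Teleman's theorem [Te] that a homogeneous semisimple cohomological field theory with flat unit is determined by its Frobenius manifold. ∎

### 6.3. Proof of Corollary 1.3

Here $V=V_1\oplus\dots\oplus V_k$ with $\dim V_j\ge2$. The $j$-th factor of $K=(\mathbb C^*)^k$ acts on $V_j$ with positive weights. The group $G$ permutes the forms $p_j=c_1(V_j)$.

Take $\theta=\det V$ and $s=0$. Every critical point is $t$ times a complex point, so it lies in $C$. The form $B_\sigma=\sum p_j\otimes p_j/p_j(\sigma)$ is non-degenerate.

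The space $\mathfrak k^g$ has one coordinate $p_o$ for each orbit $o$ of $g$ in $\{1,\dots,k\}$. Let $n_o$ be the number of $i\in\mathcal I_g$ above $o$ with $e_i(\gamma)=0$. The monomials
$$\prod_op_o^{k_o}\,1_\gamma,\qquad0\le k_o<n_o, \tag{6.3}$$
restrict to a basis of $A_g$.

In (4.2), a non-zero term has $p_o(d)\ge0$ for all $o$. If $p_o(d)>0$, the factors above $o$ have no numerator and at least $n_o$ linear terms in the denominator. So the terms with $d\neq0$ are $O(1/z)$, and the monomials (6.3) are good sections.

The same count gives $I(\tilde1)=1+O(z^{-2})$. Hence $\tau=0$ and $\zeta=1/\delta_1$. The three-point Gromov–Witten invariants are therefore
$$\langle x_1,x_2,x_3\rangle^{GW}=\frac1{|G|}\sum_{\sigma\in C}\delta_1(\sigma)\operatorname{tr}\big(\Xi(x_1)\Xi(x_2)\Xi(x_3)\big)_\sigma .$$

All these identities are homogeneous in $t$, so we may put $t=1$ and apply Lemma 2.1 over $\mathbb C$. A formal Frobenius manifold over $\mathbb C$ that is semisimple at the origin converges [Co]. ∎

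For $\Gamma=\mathbb C^*$, the monomials (6.3) are constant multiples of the forms $\omega_k$ of [Ma, §5], and we recover Mann's initial conditions.

**Example 6.2.** Let $Y$ be the toric del Pezzo surface of degree six, with $G=\{\pm1\}$ acting by inversion on the torus. Then $X=[Y/G]$ is Cayley's four-nodal cubic surface, viewed as an orbifold, and it is not toric. For $\theta=\det V$ and $s=0$,
$$f=t\,(x+y+xy+x^{-1}+y^{-1}+x^{-1}y^{-1}).$$
The four critical points $(\pm1,\pm1)$ are fixed by $G$, and the other two are exchanged. So there are nine idempotents. Their canonical coordinates are $6t$ twice, $-2t$ six times, and $-3t$ once.

## 7. Appendix: a residue formula

We use the notation of Section 3.2. For $d\in\mathbb L_H$ put $p^d=\prod_Oy_O^{N_O\chi_O(d)}$; the exponents are integers. At $\lambda=0$, the solutions of positive valuation of the equations $p^d=q^d$ are the points of $C^H$. The following lemma is a variant of the formula of Szenes and Vergne [SV].

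**Lemma 7.1.** *The set $C^H$ is non-empty. If $B_\sigma|\mathfrak k^H$ is non-degenerate at each of its points, then*
$$\sum_{d\in\mathbb L_H}q^d\operatorname{JK}(\Phi\,p^{-d})=\frac1{\operatorname{covol}\mathbb L_H}\sum_{\sigma\in C^H}\frac{\Phi(\sigma)}{\det(B_\sigma|\mathfrak k^H)} .$$

*Proof.* Rescale the metric so that $\operatorname{covol}\mathbb L_H=1$, and let $(d_k)$ be a basis of $\mathbb L_H$. Write $\bigwedge_kd\log p^{d_k}=\Delta\,d\sigma$. At $\lambda=0$ we have $\Delta=\det(B_\sigma|\mathfrak k^H)$.

Take $\lambda$ and $t\ne0$ complex and small, and consider the solutions of $p^d=q^d$ in the closed unit ball. They satisfy
$$\sum_ON_O\log|y_O|\;\chi_O=\log|t|\;\theta+\text{const}.$$
By (H), the $y_O$ stay away from $0$ as long as $t$ does.

Now let $t\to0$ and divide by $\log|t|$. At any limit point of solutions, $\theta$ lies in the cone of those $\chi_O$ for which $y_O=0$. So the limit is one of the points $\sigma_{\mathcal B}(\lambda)$ defined by $y_O=0$ for $O\in\mathcal B$.

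In particular, for small $\lambda$ and $t$ there is no solution on the unit sphere. The number of solutions in the ball, counted with multiplicity, is therefore constant. The sum $\mathcal R(\lambda,t)$ of the local residues of $\Phi\,d\sigma/\prod_k\log(p^{d_k}/q^{d_k})$ at these solutions is holomorphic. A non-degenerate solution contributes $\Phi/\Delta$.

Suppose that $\lambda$ is generic. Near $\sigma_{\mathcal B}(\lambda)$ there are coordinates $w_O=y_O\cdot(\text{unit})$, $O\in\mathcal B$, with
$$p^d=\prod_{O\in\mathcal B}w_O^{N_O\chi_O(d)} .$$
Let $m$ be the index of the resulting embedding $\mathbb L_H\subset\mathbb Z^{\mathcal B}$. Then $\Delta\,d\sigma=m\bigwedge d\log w_O$. Since $\theta$ is interior to the cone of $\mathcal B$, exactly $m$ solutions tend to $\sigma_{\mathcal B}(\lambda)$ as $t\to0$.

Sum the Laurent series of $\Phi/\Delta$ in the $w_O$ over these solutions. Only the monomials $p^d$ survive, and each gives $m\,q^d$. The sum is thus $\sum_dq^d\operatorname{Res}_{w=0}\Phi\,p^{-d}d\sigma$. Adding over $\mathcal B$, we get
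$$\mathcal R(\lambda,t)=\sum_dq^d\operatorname{JK}_\lambda(\Phi\,p^{-d}).$$

Each power of $t$ receives finitely many terms. The Laurent coefficients of both sides are holomorphic in $\lambda$, so the identity holds at $\lambda=0$. There the solutions in the ball are algebraic functions of $t$ tending to $0$, so they are points of $C^H$. Their number is positive. Conversely, a non-degenerate point of $C^H$ is algebraic in $t$, so it is one of them. ∎

## References

- [AGV] D. Abramovich, T. Graber, A. Vistoli, *Gromov–Witten theory of Deligne–Mumford stacks*, Amer. J. Math. 130 (2008).
- [Ba] S. Barannikov, *Semi-infinite Hodge structures and mirror symmetry for projective spaces*, arXiv:math/0010157.
- [BC] A. Bayer, C. Cadman, *Quantum cohomology of $[\mathbb C^N/\mu_r]$*, Compos. Math. 146 (2010).
- [BDW] A. Bertram, G. Daskalopoulos, R. Wentworth, *Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians*, J. Amer. Math. Soc. 9 (1996).
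- [BS] A. Borel, J.-P. Serre, *Théorèmes de finitude en cohomologie galoisienne*, Comment. Math. Helv. 39 (1964).
- [CCIT1] T. Coates, A. Corti, H. Iritani, H.-H. Tseng, *A mirror theorem for toric stacks*, Compos. Math. 151 (2015).
- [CCIT2] T. Coates, A. Corti, H. Iritani, H.-H. Tseng, *Hodge-theoretic mirror symmetry for toric stacks*, J. Differential Geom. 114 (2020).
- [CCK] D. Cheong, I. Ciocan-Fontanine, B. Kim, *Orbifold quasimap theory*, Math. Ann. 363 (2015); arXiv:1405.7160.
- [CCLT] T. Coates, A. Corti, Y.-P. Lee, H.-H. Tseng, *The quantum orbifold cohomology of weighted projective spaces*, Acta Math. 202 (2009).
- [Ch] C. H. Chow, *The $D_\hbar$-module mirror conjecture for flag varieties*, arXiv:2311.15523.
- [CK] I. Ciocan-Fontanine, B. Kim, *Big I-functions*, arXiv:1401.7417.
- [CKM] I. Ciocan-Fontanine, B. Kim, D. Maulik, *Stable quasimaps to GIT quotients*, J. Geom. Phys. 75 (2014).
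- [Co] G. Cotti, *Degenerate Riemann–Hilbert–Birkhoff problems, semisimplicity, and convergence of WDVV-potentials*, Lett. Math. Phys. 111 (2021).
- [Cox] D. Cox, *The homogeneous coordinate ring of a toric variety*, J. Algebraic Geom. 4 (1995); erratum, 23 (2014).
- [DS] A. Douai, C. Sabbah, *Gauss–Manin systems, Brieskorn lattices and Frobenius structures*, I, Ann. Inst. Fourier 53 (2003); II, in *Frobenius manifolds*, Vieweg, 2004.
- [Du] B. Dubrovin, *Geometry of 2D topological field theories*, Lecture Notes in Math. 1620, 1996.
- [Gi1] A. Givental, *Semisimple Frobenius structures at higher genus*, Int. Math. Res. Not. (2001).
- [Gi2] A. Givental, *Symplectic geometry of Frobenius structures*, in *Frobenius manifolds*, Vieweg, 2004.
- [GW] E. González, C. Woodward, *Quantum cohomology and toric minimal model programs*, arXiv:1207.3253.
- [HLYZZ] T. Hinault, C. Li, T. Y. Yu, C. Zhang, S. Zhang, *Unfolding of equivariant F-bundles and application to the mirror symmetry of flag varieties*, arXiv:2505.09950.
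- [Ir] H. Iritani, *An integral structure in quantum cohomology and mirror symmetry for toric orbifolds*, Adv. Math. 222 (2009).
- [JKK] T. Jarvis, R. Kaufmann, T. Kimura, *Pointed admissible $G$-covers and $G$-equivariant cohomological field theories*, Compos. Math. 141 (2005).
- [Ma] E. Mann, *Orbifold quantum cohomology of weighted projective spaces*, J. Algebraic Geom. 17 (2008); arXiv:math/0610965.
- [MP] D. Morrison, M. R. Plesser, *Summing the instantons: quantum cohomology and mirror symmetry in toric varieties*, Nuclear Phys. B 440 (1995).
- [Ok] A. Okounkov, *Lectures on K-theoretic computations in enumerative geometry*, arXiv:1512.07363.
- [On] R. Ontani, *A Vafa–Intriligator formula for semi-positive quotients of linear spaces*, arXiv:2505.17845.
- [Ro] P. Rossi, *Gromov–Witten theory of orbicurves, the space of tri-polynomials and symplectic field theory of Seifert fibrations*, Math. Ann. 348 (2010).
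- [Si] R. Silversmith, *Gromov–Witten invariants of $\mathrm{Sym}^d\mathbb P^r$*, arXiv:1611.05941.
- [SV] A. Szenes, M. Vergne, *Toric reduction and a conjecture of Batyrev and Materov*, Invent. Math. 158 (2004).
- [SW] N. Sultani, R. Webb, *Some applications of abelianization in Gromov–Witten theory*, arXiv:2208.07439.
- [Te] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).
- [Ts] H.-H. Tseng, *Orbifold quantum Riemann–Roch, Lefschetz and Serre*, Geom. Topol. 14 (2010).
- [Tu] V. Turaev, *Homotopy field theory in dimension 2 and group-algebras*, arXiv:math/9910010.
- [Zh] Y. Zhou, *Quasimap wall-crossing for GIT quotients*, Invent. Math. 227 (2022); arXiv:1911.02745.
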